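\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Small level curves and pairs of snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small level curves around a degenerate minimum of a real polynomial in two
variables need not be convex. Their shape is recorded by Sorea's
Poincar\'e--Reeb tree, which amounts to two alternating permutations, one for each
side of the minimum. We answer the question whether every such tree comes from a
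polynomial. Either permutation can be prescribed at will, and so can the branching
pattern on both sides at once. However, the two permutations cannot be chosen
independently: the logarithm of the number of trees that occur is asymptotically
half the logarithm of the number of all trees.
\end{abstract}

\maketitle

\section*{Introduction}

Near a nondegenerate minimum, the level curves of a function of two variables are
almost ellipses. Giroux asked whether the small level curves around an arbitrary
strict minimum of a polynomial are at least convex, and Coste answered with the
example $x^2+(y^2-x)^2$, whose level curves are shaped like boomerangs. (For this
history, see \cite{Thesis,Measuring}.)

Sorea measured the failure of convexity as follows. Take the disk bounded by a small
level curve, cut it into vertical segments, and contract each segment to a point.
The result is the \emph{Poincar\'e--Reeb tree}. It is drawn in the plane and rooted
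at the minimum, and its vertices are ordered by their abscissae. Sorea proved that
the tree stabilizes as the level tends to zero, and that its paths move
monotonically away from the root \cite{Measuring}. For a generic choice of the
vertical direction, each half of the tree is a binary tree, and can be encoded by
an alternating permutation \cite{Permutations}. Following Arnold \cite{Arnold}, such
a permutation is called a \emph{snake}.

The converse is the realization problem of \cite{Thesis}: does every tree with these
properties come from a polynomial? Sorea realized, on one side of the minimum, the
snakes that are \emph{separable}, meaning that they avoid the patterns $2413$ and
$3142$; see \cite{Thesis,Separable}. Bodin, Garc\'{\i}a Barroso, Popescu-Pampu and
Sorea \cite{BGPS} computed the snake from the contact tree of the polar curve,
under an injectivity hypothesis. For the global version of the problem, in which
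the curve is fixed and does not shrink to a point, realization theorems are known
\cite{BPS,Savi}. These rest on approximation, which gives no control over a family
of curves collapsing to a point. To our knowledge the local problem has remained
open.

Our main result, the Square Root Theorem (Theorem~\ref{SRT}), shows that the answer
is no, and says by how much. There are $\exp(2r\log r+O(r))$ candidate trees with
$2r$ vertices other than the root. The number that come from polynomials, or from
analytic functions, is $\exp(r\log r+O(r))$. The same estimates hold however the
vertices are divided between the two sides.

The obstruction cannot be seen in one half of the tree: every snake, separable or
not, occurs on the right of some minimum. Nor can it be seen in the branching
pattern: if the order of the leaves is forgotten, then every tree occurs. It is a
matter of dependence between the halves. For instance, almost every snake with $p$
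peaks on the right forces $(1-o(1))p$ peaks or more on the left.

The upper bound rests on the fact that a real analytic curve cannot end at a point.
Its half-branches are therefore paired, and Ghys and Simon \cite{GS,Simon} discovered
that very few pairings arise in this way. We apply this twice, to the polar curve
and to its image. The lower bound comes from explicit polynomials, built from a
theorem of Davis \cite{Davis} on critical values in one variable.

In Section~\ref{sec:trees} we pass from level curves to pairs of snakes.
Section~\ref{sec:branches} treats the pairings of half-branches, and
Section~\ref{sec:SRT} proves the Square Root Theorem. Section~\ref{sec:further}
lists some questions that our method does not answer.

\section{Trees and snakes}\label{sec:trees}

This section recalls the part of Sorea's theory that we need. Let $f$ be real
analytic near the origin of $\R^2$, with $f(0,0)=0$ and $f>0$ at all other nearby
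points. We call such an $f$ a \emph{minimum}.

Choose $\eta>0$ so small that $\partial_yf(0,y)\neq0$ for $0<|y|\le\eta$. By the
Weierstrass preparation theorem and Puiseux's theorem, for small $x>0$ the critical
points of $f(x,\cdot)$ in $[-\eta,\eta]$ are given by finitely many convergent
Puiseux series
$$y_1(x)<y_2(x)<\dots<y_m(x).$$
The critical values $v_i(x)=f(x,y_i(x))$ are Puiseux series as well. They are
positive and tend to $0$ with $x$, so they are strictly increasing for small $x$.
Any two of them either agree identically or keep the same strict order for all small
$x$. The same statements hold for $x<0$, with $|x|$ in place of $x$.

\begin{defn}
The minimum $f$ is \emph{generic} if, for all small $x\ne0$, the critical points of
$f(x,\cdot)$ in $[-\eta,\eta]$ are nondegenerate and have distinct critical values.
\end{defn}

Geometrically, the small level curves of a generic minimum have no vertical
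inflectional tangents and no vertical bitangents. The critical points $y_i(x)$ are
then alternately minima and maxima, beginning and ending with a minimum.

\begin{defn}
A \emph{snake of order $p$} is a permutation $(s_1,\dots,s_{2p+1})$ of
$1,\dots,2p+1$ such that $s_1<s_2>s_3<\dots>s_{2p+1}$. Its $p$ entries in even
positions are its \emph{peaks}. The \emph{right snake} of a generic minimum is the
snake whose entries are in the same relative order as $v_1(x),\dots,v_m(x)$ for
small $x>0$. The \emph{left snake} is defined in the same way for small $x<0$.
\end{defn}

The number of snakes of order $p$ is the tangent number $A_{2p+1}$. The partial
fraction expansion of the tangent gives
\begin{equation}\label{eq:tangent}
2\,(2/\pi)^{2p+2}\,(2p+1)!\;\le\;A_{2p+1}\;\le\;(2p+1)!.
\end{equation}

\begin{defn}
A \emph{half-tree} is a finite plane tree in which every vertex has either no
children or an upper and a lower child, together with a total order on the vertices
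in which each vertex precedes its children. An \emph{admissible tree of type
$(p,q)$} consists of a right half-tree with $2p+1$ vertices and a left half-tree with
$2q+1$ vertices, joined through an additional vertex, the root.
\end{defn}

These are the generic rooted transversal trees of \cite{Thesis,Permutations}.
Half-trees with $2p+1$ vertices are in bijection with snakes of order $p$. Given a
half-tree, list its vertices recursively: first the lower subtree, then the initial
vertex, then the upper subtree. Replace each vertex by its rank, counting backward
so that the last vertex in the total order receives $1$. To invert this map, cut a
snake at its largest entry and repeat on the two pieces. Peaks correspond to the
vertices that have children.

Now let $f$ be a generic minimum. Choose $\xi>0$ so that all the statements above
hold for $0<|x|\le\xi$. Let $\eps>0$ be smaller than every value of $f$ on the
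boundary of the box $[-\xi,\xi]\times[-\eta,\eta]$, and let $D_\eps$ be the part of
the box where $f\le\eps$. The \emph{Poincar\'e--Reeb tree} of $f$ is obtained by
contracting each component of each vertical section of $D_\eps$ to a point. The
vertices of each half are ordered by $|x|$.

\begin{prop}\label{prop:tree}
The Poincar\'e--Reeb tree of a generic minimum is the admissible tree corresponding
to its right and left snakes.
\end{prop}

\begin{proof}
The section of $D_\eps$ over $x=0$ is an interval. As $x$ increases from $0$ to
$\xi$, each $v_i(x)$ crosses $\eps$ exactly once, and the larger values cross first.
Between crossings, the section keeps its topological type. When a maximum crosses
$\eps$, the interval containing the corresponding critical point splits in two
there. When a minimum crosses $\eps$, an interval shrinks to that critical point and
disappears. This is the recursive cutting procedure just described. The argument for
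$x<0$ is identical.
\end{proof}

Thus the realization problem asks which pairs of snakes belong to generic minima.

\section{Combinatorics of branches}\label{sec:branches}

A \emph{branch} is the germ of the image of a nonconstant real analytic map
$\gamma:(\R,0)\to(\R^2,0)$ for which the images of $s>0$ and of $s<0$ are different
germs. These two germs are the \emph{halves} of the branch.

We will use the following classical facts; see, e.g., \cite{Ghys}. The zero set of a
nonzero real analytic germ consists of the origin and finitely many branches.
Distinct branches have no half in common, and are separated by a finite sequence of
blow-ups. Finitely many distinct halves meet every small circle about the origin in
one point each, in a cyclic order that does not depend on the circle.

\begin{defn}
Given $r$ distinct branches, number their halves $1,\dots,2r$ counterclockwise,
starting anywhere, and pair the two halves of each branch. A pairing of
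$\{1,\dots,2r\}$ that arises in this way is \emph{analytic}. Let $a(r)$ be the number
of analytic pairings.
\end{defn}

Ghys and Simon \cite{GS} characterized the analytic pairings, and Simon \cite{Simon}
determined their exponential growth rate. We need only the existence of an
exponential bound, and we include a short proof of it. By an \emph{arc} of
$\{1,\dots,2r\}$ we mean a set of cyclically consecutive elements.

\begin{lemma}\label{lem:separator}
Among any $r\ge2$ distinct branches one can choose $j$, where $r/3\le j\le2r/3$, so
that the halves of the chosen branches form a union of at most six arcs.
\end{lemma}

\begin{proof}
Blow up the origin in a small closed disk, and lift the branches. If a point of the
new exceptional circle lies on more than $2r/3$ of the lifts, blow up that point, and
continue in the same way. Any such point lies on at least two lifts, so the process
stops. Let $E$ be the last exceptional circle. More than $2r/3$ of the lifts meet
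$E$, but at most $2r/3$ of them pass through any one of its points.

There is a closed interval $I\subset E$ met by between $r/3$ and $2r/3$ of the lifts.
Indeed, if some point of $E$ lies on at least $r/3$ lifts, take a small interval
around it. Otherwise, enlarge an interval until the count first reaches $r/3$, at
which moment it is still below $2r/3$. We may assume that the endpoints of $I$ lie on
no lift and on no other exceptional circle. Choose the branches whose lifts meet $I$.

Cut the blown-up disk along all the exceptional circles. The result is a compact
surface whose interior is a punctured open disk, so it is an annulus. The circle $E$
crosses the other exceptional circles in at most two points, which divide $I$ into at
most three pieces. Each piece has two sides. Hence the preimage of $I$ is a union of
at most six closed intervals on the inner boundary of the annulus.

The $2r$ halves run from the outer boundary of the annulus to the inner one, and are
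disjoint except possibly at their inner endpoints. The halves that end in a given
interval of the inner boundary are therefore cyclically consecutive. The halves of
the chosen branches are exactly those that end in the preimage of $I$.
\end{proof}

\begin{prop}\label{prop:exponential}
We have $a(r)\le K^r$ for all $r\ge1$, where $K=(27/2)^{12}$.
\end{prop}

\begin{proof}
Let $r\ge2$. There are at most $(3r)^2$ arcs, counting the empty one, and hence at
most $(3r)^{12}$ unions of six arcs. An analytic pairing is determined by the set of
halves supplied by Lemma~\ref{lem:separator}, together with its restrictions to this
set and to the complement. After renumbering, both restrictions are analytic. It
follows that
$$a(r)\le(3r)^{12}\max_{r/3\le j\le2r/3}a(j)\,a(r-j).$$
In this range $j(r-j)\ge2r^2/9$. So the numbers $b(r)=Kr^{12}a(r)$ satisfy
$$b(r)\le\max_{r/3\le j\le2r/3}b(j)\,b(r-j).$$
Since $b(1)=K$, induction gives $a(r)\le b(r)\le K^r$.
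\end{proof}

\section{The Square Root Theorem}\label{sec:SRT}

Let $T(p,q)=A_{2p+1}A_{2q+1}$ be the number of admissible trees of type $(p,q)$. Let
$R(p,q)$ be the number of them that are Poincar\'e--Reeb trees of generic minima.

\begin{thm}\label{SRT}
Let $p,q\ge0$ and $r=p+q+1$. Then
$$p!\,q!\;\le\;R(p,q)\;\le\;(2K^2)^r\,r!,$$
and the lower bound is already supplied by polynomials of degree at most $3r-1$.
Consequently, with absolute implied constants,
$$\log R(p,q)=r\log r+O(r),\qquad \log T(p,q)=2r\log r+O(r).$$
In particular, the proportion of admissible trees that are realized tends to zero,
faster than exponentially, as $r\to\infty$.
\end{thm}

The idea can be stated briefly. A pair of snakes compares two orderings of the $2r$
critical points, one by position and one by value. The critical points come in pairs,
and in each of the two orderings there are only exponentially many possibilities for
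the pairing. What is left to choose is essentially an ordering of $r$ pairs, in place
of an ordering of $2r$ points.

To show that this much freedom is really there, we insert a very small cluster of
critical points on a slope of the graph of $f(x,\cdot)$. The cluster is real on one
side of the minimum and non-real on the other. Within it each maximum is paired with
a minimum, so the maxima can be ordered as we please.

\begin{example}
Let
$$f(x,y)=x^2+\int_0^y t\,\big((t-x)^2-x^3\big)\,dt.$$
For small $x<0$ the only critical point of $f(x,\cdot)$ is $y=0$. For small $x>0$
there are two more, at $y=x\pm x^{3/2}$, and they are the two halves of one cuspidal
branch. The left snake is $(1)$ and the right snake is $(1,3,2)$.
\end{example}

We begin with the obstruction.

\begin{prop}\label{prop:upper}
We have $R(p,q)\le a(r)^2\,2^r\,r!$.
\end{prop}

\begin{proof}
Let $f$ be a generic minimum whose tree has type $(p,q)$, and consider the
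\emph{polar curve} $\partial_yf=0$. Near the origin it meets the line $x=0$ only at
the origin. The halves of its branches are therefore the graphs of the critical
points $y_i(x)$, of which $2p+1$ lie on the right and $2q+1$ on the left. Number the
right ones from bottom to top, and then the left ones from top to bottom. This is a
counterclockwise numbering, so the branches of the polar curve define an analytic
pairing $M$ of $\{1,\dots,2r\}$.

The analytic map $\Phi(x,y)=(x,f(x,y))$ carries the graph of $y_i$ onto the graph of
$v_i$, on the same side of the vertical axis. Since $f$ is generic, these $2r$ image
germs are distinct. Thus $\Phi$ carries the $r$ branches of the polar curve onto $r$
distinct branches. Number the halves of the image branches by the same rule. We
obtain a second analytic pairing $M'$, and $\Phi$ induces a permutation $w$ of
$\{1,\dots,2r\}$ that carries $M$ to $M'$.

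For fixed $p$ and $q$, the permutation $w$ determines both snakes, and so it
determines the tree by Proposition~\ref{prop:tree}. There are at most $a(r)^2$
choices for $(M,M')$. For each of them, exactly $2^rr!$ permutations carry $M$ to
$M'$.
\end{proof}

For the construction we need the following theorem of Davis \cite{Davis}.
\emph{Let $m\ge2$, and let $v_1,\dots,v_m$ be real numbers whose successive
differences are nonzero and alternate in sign. Then there is a real polynomial of
degree $m+1$, with $m$ distinct real critical points, whose critical values from left
to right are $v_1,\dots,v_m$. It is unique up to a substitution
$t\mapsto\lambda t+\mu$ with $\lambda>0$.}

Given a permutation $\alpha=(\alpha_1,\dots,\alpha_a)$ of $1,\dots,a$, define the
sequence
$$Z(\alpha)=(\alpha_1,\,-\alpha_a,\,\alpha_2,\,-\alpha_{a-1},\,\dots,\,
\alpha_a,\,-\alpha_1).$$

\begin{lemma}\label{lem:odd}
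For every permutation $\alpha$ of size $a\geq1$ there are numbers $0<d_1<\dots<d_a$
such that the critical values of
$$Q_\alpha(\tau)=\int_0^\tau\prod_{i=1}^a(\sigma^2-d_i^2)\,d\sigma,$$
read from left to right, are a positive multiple of $Z(\alpha)$.
\end{lemma}

\begin{proof}
Let $Q$ be a polynomial of degree $2a+1$ with critical values $Z(\alpha)$. Its first
critical point is a maximum, so its leading coefficient is positive. The sequence
$Z(\alpha)$ is unchanged when it is reversed and negated. By uniqueness, therefore,
$-Q(-\tau)=Q(\lambda\tau+\mu)$ for some $\lambda>0$ and some $\mu$. The leading
coefficients show that $\lambda=1$. Hence $Q(\tau+\mu/2)$ is odd, and its $2a$
distinct critical points have the form $\pm d_i$.
\end{proof}

Let $S$ be a snake of order $k$. Append to $S$ the entries of $Z(\alpha)$, each
increased by a constant large enough to place them above all the entries of $S$.
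Write $S*\alpha$ for the snake of order $k+a$ with the same relative order as the
resulting sequence. We allow $a=0$, in which case $S*\alpha=S$. Write $\overline S$
for $S$ read backward.

\begin{thm}\label{thm:construction}
Let $S$ be a snake of order $k$, and let $\alpha$ and $\beta$ be permutations of
sizes $a,b\ge0$. There is a polynomial of degree at most $2k+3(a+b)+2$ with a generic
minimum at the origin, whose right snake is $S*\alpha$ and whose left snake is
$\overline S*\beta$.
\end{thm}

\begin{proof}
Put $n=2(k+a+b+1)$. If $n=2$, take $x^2+y^2$. We now assume $n\ge4$.

By Davis's theorem there are numbers $c_1<\dots<c_{2k+1}$ such that, with
$H(\sigma)=\prod_i(\sigma-c_i)$, the values of $\int_0^tH(\sigma)\,d\sigma$ at
$c_1,\dots,c_{2k+1}$ have the relative order of $S$. (For $k=0$, take $c_1=0$.) Let
$d_1,\dots,d_a$ and $e_1,\dots,e_b$ be the numbers that Lemma~\ref{lem:odd} attaches
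to $\alpha$ and $\beta$. For a parameter $u>\max|c_i|$, define
$$G(x,t)=\int_0^tH(\sigma)\prod_{i=1}^a\big((\sigma-u)^2-d_i^2x\big)
\prod_{j=1}^b\big((\sigma+u)^2+e_j^2x\big)\,d\sigma$$
and
\begin{equation}\label{eq:f}
f(x,y)=x^2+x^n\,G(x,y/x).
\end{equation}
Since $G$ has degree $n$ in $t$ and degree at most $a+b$ in $x$, the function $f$ is
a polynomial of degree at most $n+a+b=2k+3(a+b)+2$.

We first choose $u$. Write $P(t)=G(0,t)$. As $u\to\infty$, the polynomial
$u^{-2a-2b}P(t)$ tends to $\int_0^tH(\sigma)\,d\sigma$, uniformly on compact sets. On
the other hand,
$$u^{-n}P(\pm u)\longrightarrow
\int_0^{\pm1}\sigma^{2k+1}(\sigma-1)^{2a}(\sigma+1)^{2b}\,d\sigma>0,$$
and $n>2a+2b$. We may therefore fix $u$ so large that
\begin{itemize}
\item the values $P(c_1),\dots,P(c_{2k+1})$ have the relative order of $S$; and
\item both $P(u)$ and $P(-u)$ exceed all of these values.
\end{itemize}

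Next we check that $f$ is a minimum. We have $f=x^2+y^n/n+xg(x,y)$, where $g$
vanishes to order at least $n-1$ at the origin. Near the origin, then, there is a
constant $C$ such that
$$|xg|\le C|x|^n+C|x|\,|y|^{n-1}
\le C|x|^n+\tfrac12x^2+\tfrac12C^2y^{2n-2}.$$
As $n\ge4$, the right-hand side is less than $x^2+y^n/n$ in a punctured neighborhood
of the origin.

It remains to compute the snakes. Since $n$ is even, for each $x\ne0$ the critical
values of $f(x,\cdot)$ have the same relative order as the corresponding critical
values of $G(x,\cdot)$.

Suppose that $x>0$ is small. The product over $j$ in the definition of $G$ is then
positive. The real critical points of $G(x,\cdot)$ are the points $c_i$ and, to their
right, the $2a$ points $u\pm d_i\sqrt x$. All of them are nondegenerate. As $x\to0$,
the critical values in the first group tend to the numbers $P(c_i)$, and those in the
second group tend to $P(u)$. To compare the latter with one another when $a\ge1$,
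substitute $\sigma=u+\sqrt x\,\sigma'$ in the integral. Uniformly for bounded $\tau$,
$$G(x,u+\sqrt x\,\tau)-G(x,u)
=H(u)\,(2u)^{2b}\,x^{a+1/2}\big(Q_\alpha(\tau)+O(\sqrt x)\big).$$
Because $H(u)>0$, these $2a$ values have the relative order of $Z(\alpha)$. All the
critical values are thus distinct. The variable $y=xt$ increases with $t$, so the
right snake is $S*\alpha$.

Suppose now that $x<0$ is small. This time the product over $i$ is positive. The real
critical points are the points $c_i$ and the $2b$ points $-u\pm e_j\sqrt{|x|}$, and
again all are nondegenerate. Now $y=xt$ decreases with $t$. In order of increasing
$y$, we first meet $c_{2k+1},\dots,c_1$, whose values have the relative order of
$\overline S$. We then meet the cluster near $-u$, whose values tend to $P(-u)$. When
$b\ge1$, we have
$$G(x,-u-\sqrt{|x|}\,\tau)-G(x,-u)
=-H(-u)\,(2u)^{2a}\,|x|^{b+1/2}\big(Q_\beta(\tau)+O(\sqrt{|x|})\big).$$
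Here $y$ increases with $\tau$, and $H(-u)<0$ because $H$ has odd degree. The values
in the cluster therefore have the relative order of $Z(\beta)$. We conclude that $f$
is generic and that its left snake is $\overline S*\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SRT}]
The upper bound follows from Propositions~\ref{prop:upper}
and~\ref{prop:exponential}. For the lower bound, apply
Theorem~\ref{thm:construction} with $S=(1)$, $a=p$ and $b=q$. The peaks of the two
snakes have the relative orders of $\alpha$ and $\beta$. Hence the $p!\,q!$ choices of
$(\alpha,\beta)$ give different trees, each realized in degree at most
$3(p+q)+2=3r-1$.

The estimate for $\log R(p,q)$ now follows from Stirling's formula and the inequality
$p!\,q!\ge2^{1-r}(r-1)!$. The estimate for $\log T(p,q)$ follows from
\eqref{eq:tangent} and the inequalities
$$4^{-r}(2r)!\le(2p+1)!\,(2q+1)!\le(2r)!.\qedhere$$
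\end{proof}

The construction also settles two weaker forms of the realization problem, both
affirmatively.

\begin{cor}\label{cor:partial}
\begin{enumerate}
\item Every snake of order $p$ is the right snake of a generic polynomial minimum of
degree $2p+2$. No smaller degree is possible.
\item Every admissible tree agrees with the Poincar\'e--Reeb tree of a generic
polynomial minimum as a rooted plane tree, and in the order of its non-leaf vertices.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $a=b=0$ in Theorem~\ref{thm:construction}. The degree is minimal because
$\partial_yf(x,\cdot)$ must have $2p+1$ roots.

For (2), observe that the procedure of Section~\ref{sec:trees} cuts a snake only at
its peaks. The plane tree and the order of its non-leaf vertices thus depend only on
the relative order of the peaks. Taking $S=(1)$, we can prescribe that order on both
sides.
\end{proof}

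For example, part (1) realizes $(2,4,1,5,3)$, which is not separable, in degree $6$.
The polynomial used there repeats the right snake, backward, on the left. Our last
result shows that a left snake of about this size is nearly always unavoidable.

\begin{cor}\label{cor:forcing}
For $0\le q\le p$ and $p\ge1$, let $N(p,q)$ be the number of snakes of order $p$ that
occur as the right snake of a generic minimum whose left snake has order at most $q$.
Then
$$\log N(p,q)=(p+q)\log p+O(p).$$
In particular, for each fixed $\theta<1$, the proportion of snakes of order $p$ that
occur opposite a snake of order at most $\theta p$ tends to zero as $p\to\infty$.
\end{cor}

\begin{proof}
The upper bound follows by summing the upper bound of Theorem~\ref{SRT} over the
possible orders of the left snake. For the lower bound, use
Theorem~\ref{thm:construction} with $k=q$, $a=p-q$ and $b=0$. The snake $S*\alpha$
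determines $S$ and $\alpha$, so
$$N(p,q)\ge A_{2q+1}\,(p-q)!.$$
By \eqref{eq:tangent}, and because the multinomial coefficient
$(p+q)!/\big((2q)!\,(p-q)!\big)$ is at most $4^p$, the logarithm of the right-hand
side is at least $(p+q)\log p-O(p)$. The last assertion follows by comparison with
$\log A_{2p+1}=2p\log p+O(p)$.
\end{proof}

\section{Further questions}\label{sec:further}

Our proof that unrealizable trees exist is a counting argument, and it does not
exhibit a small one. It does give a finite test that every realizable tree must pass:
the critical points must admit a pairing that is analytic both in the order of their
positions and in the order of their values. By the Ghys--Simon characterization
\cite{GS}, this can be checked combinatorially, and almost every large tree fails.

We do not claim that the test is sufficient. It ignores, for instance, the regular
preimages of the critical values under $(x,y)\mapsto(x,f(x,y))$, which must also
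assemble into branches. We leave the following problems open.

\begin{enumerate}
\item Find a combinatorial criterion for realizability that is both necessary and
sufficient.
\item Find the smallest admissible tree that is not realizable.
\item Determine the exponential factor left undecided by Theorem~\ref{SRT}. For
example, does $\big(R(p,0)/p!\big)^{1/p}$ converge?
\end{enumerate}

\end{document}
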